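\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\cone}{co}

\begin{document}

\title[Cohen--Macaulay monomial ideals of height two]
{A short proof that Cohen--Macaulay monomial ideals of height two
are set-theoretic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Kimura's theorem that two elements
generate, up to radical, any Cohen--Macaulay squarefree monomial ideal of
height $2$. It rests on one identity and a pigeonhole count.
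\end{abstract}

\maketitle

\section{Introduction}
Let $I$ be an ideal of a commutative ring. Elements $a_1, \ldots, a_r$
\textit{generate $I$ up to radical} if
$\sqrt{(a_1, \ldots, a_r)} = \sqrt{I}$, and the least possible $r$ is the
\textit{arithmetical rank} $\ara I$. For a squarefree monomial ideal $I$ of a
polynomial ring $R$ over a field $K$, one has
\begin{equation}
  \label{eq:bounds}
  \height I \leq \pd_R R/I \leq \ara I,
\end{equation}
where the second inequality is due to Lyubeznik \cite{Ly}. The ideal is a
\textit{set-theoretic complete intersection} if its arithmetical rank equals its
height. This forces $R/I$ to be Cohen--Macaulay. The converse fails in height $3$
(Yan \cite{Yan}). In height $2$ it was proved for a special class by Barile
\cite{Barile}, and in general by Kimura \cite{Kimura}:

\begin{theorem}[Kimura; see Theorem \ref{thm:main}]
  \label{thm:intro}
  Let $K$ be any field and $I \subset R$ a squarefree monomial ideal of height
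  $2$ such that $R/I$ is Cohen--Macaulay. Then
  \begin{displaymath}
    \ara I = \pd_R R/I = 2.
  \end{displaymath}
\end{theorem}

The only earlier proof we know is that of \cite{Kimura}. It passes to the
Alexander dual and combines the Eagon--Reiner theorem \cite{ER}, the description
of $2$-linear resolutions by generalized trees \cite[Lemma 2]{BT}, a computation
with Tor, and a result on ideals with few generators \cite{KTY}. The proof below
needs none of these. Its only inputs are the Auslander--Buchsbaum formula, the
graded Nakayama lemma and Krull's height theorem. We use an induction whose
hypothesis concerns only the shape of the syzygies. It makes sense in any domain,
starts from a principal ideal, and has no exceptional cases.

Two ideas are taken from earlier work. The pair of elements used in the inductive
step is Kimura's \cite[Proposition 3.2]{Kimura}. Her verification treats a power
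of every monomial generator by means of a matrix; we replace it by the single
identity (\ref{eq:key}), which holds in any ring. Also, it is known that the
syzygies of these ideals are arranged along a tree; see Bruns and Herzog
\cite[Remark 6.3]{BH95}, Herzog, Hibi and Zheng \cite{HHZ}, and Naeem
\cite[Section 1]{Naeem}. Our count amounts to finding a leaf of this tree. Leaves
are removed in a similar way by Naeem and by Lu, Shan and Wang \cite{LSW}, for
other purposes. We prove everything we need directly.

The paper is arranged as follows. Section 2 contains a standard lemma on
syzygies, Section 3 the identity, and Section 4 the induction and the proof of
Theorem \ref{thm:intro}. Section 5 is a supplement, not used in that proof: there
a version of the identity answers the problem that motivated \cite{Kimura}.

\section{Preliminaries}
Let $m_0, \ldots, m_n$ be elements of a commutative ring $A$, and let
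$e_0, \ldots, e_n$ be the standard basis of $A^{n+1}$. A \textit{syzygy} of
$m_0, \ldots, m_n$ is a vector $\sum c_i e_i$ with $\sum c_i m_i = 0$. We call it
\textit{binomial} if at most two of the $c_i$ are nonzero. The following lemma is
well known; see, e.g., \cite[Section 1]{Naeem}.

\begin{lemma}
  \label{lem:syz}
  Let $m_0, \ldots, m_n$ be monomials of $R$ generating an ideal $I$ with
  $\pd_R R/I \leq 2$. Then their syzygy module $Z$ is generated by $n$ binomial
  syzygies.
\end{lemma}
\begin{proof}
  Give $e_i$ the multidegree of $m_i$. A syzygy having the multidegree of a
  monomial $w$ is of the form $\sum_{m_i \mid w} \lambda_i (w/m_i) e_i$ with
  $\lambda_i \in K$ and $\sum \lambda_i = 0$. Hence $Z$ is generated by the
  homogeneous binomial syzygies $(w/m_i) e_i - (w/m_j) e_j$. As
  $\pd_R R/I \leq 2$, the graded module $Z = \ker (R^{n+1} \to I)$ is free, and
  its rank is $n$. By the graded Nakayama lemma, $n$ of these generators suffice.
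\end{proof}

\section{Adding one generator}
The next lemma supplies the two elements at each step of the induction.

\begin{lemma}
  \label{lem:key}
  Let $J$ be an ideal of a commutative ring $A$ with $\ara J \leq 2$. Then
  $\ara (uJ + (m)) \leq 2$ for all $u \in A$ and $m \in J$.
\end{lemma}
\begin{proof}
  Let $f, g$ generate $J$ up to radical, and write $m^{\ell} = af + bg$. Put
  \begin{displaymath}
    f' = uf - bm, \qquad g' = ug + am.
  \end{displaymath}
  Then
  \begin{equation}
    \label{eq:key}
    f g' - g f' = m^{\ell + 1}.
  \end{equation}
  Therefore
  $\sqrt{(f', g')} = \sqrt{(f', g', m)} = \sqrt{(uf, ug, m)} = \sqrt{uJ + (m)}$.
\end{proof}

\section{Proof of the main theorem}
We first show that the conclusion of Lemma \ref{lem:syz} alone bounds the
arithmetical rank.

\begin{proposition}
  \label{prop:induction}
  Let $m_0, \ldots, m_n$ be nonzero elements of a domain $A$ whose syzygy module
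  is generated by $n$ binomial syzygies $z_1, \ldots, z_n$. Then
  $\ara (m_0, \ldots, m_n) \leq 2$.
\end{proposition}
\begin{proof}
  We use induction on $n$, the case $n = 0$ being clear. Let $n \geq 1$. Together
  the $z_k$ have at most $2n$ nonzero entries, spread over $n+1$ coordinates. So
  some coordinate is nonzero in at most one $z_k$. After renumbering,
  $z_1, \ldots, z_{n-1}$ have last coordinate $0$. Let $u$ be the last coordinate
  of $z_n$.

  The last coordinate of every syzygy is then a multiple of $u$. Applying this to
  $m_i e_n - m_n e_i$, we get $m_i = u m_i'$ with $m_i' \in A$ for all $i < n$.
  In particular $u$ and the $m_i'$ are nonzero. With
  $J = (m_0', \ldots, m_{n-1}')$ we have
  \begin{displaymath}
    (m_0, \ldots, m_n) = uJ + (m_n).
  \end{displaymath}
  The syzygy $z_n$ shows that $u m_n \in uJ$, so $m_n \in J$.

  The syzygies of $m_0', \ldots, m_{n-1}'$ are just the syzygies of
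  $m_0, \ldots, m_n$ with last coordinate $0$. Since $u \neq 0$, these are
  generated by $z_1, \ldots, z_{n-1}$. Thus $\ara J \leq 2$ by induction, and
  Lemma \ref{lem:key} finishes the proof.
\end{proof}

The main theorem follows at once. The monomials need not be squarefree.

\begin{theorem}
  \label{thm:main}
  Let $I \subset R$ be a monomial ideal of height $2$ such that $R/I$ is
  Cohen--Macaulay. Then
  \begin{displaymath}
    \ara I = \pd_R R/I = \height I = 2,
  \end{displaymath}
  so $I$ is a set-theoretic complete intersection.
\end{theorem}
\begin{proof}
  The Auslander--Buchsbaum formula gives $\pd_R R/I = \height I = 2$. Hence
  $\ara I \leq 2$ by Lemma \ref{lem:syz} and Proposition \ref{prop:induction}.
  Krull's height theorem gives $\ara I \geq 2$.
\end{proof}

We illustrate the induction on the ideal of \cite[Example 3.3]{Kimura}.

\begin{example}
  Let $I = (x_1 x_2 x_3, \ x_1 x_2 x_5, \ x_1 x_4 x_5, \ x_3 x_4 x_5)$. Removing
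  one generator at a time, we find
  \begin{displaymath}
    I = x_5 J + (x_1 x_2 x_3), \qquad J = x_4 (x_1, x_3) + (x_1 x_2).
  \end{displaymath}
  Starting from the pair $x_1, x_3$, Lemma \ref{lem:key} shows that
  $f = x_1 x_4$ and $g = x_3 x_4 + x_1 x_2^2$ generate $J$ up to radical. Since
  $(x_1 x_2 x_3)^2 = - x_3^3 f + x_1 x_3^2 g$, a second application shows that
  \begin{displaymath}
    x_1 x_4 x_5 - x_1^2 x_2 x_3^3, \qquad
    x_3 x_4 x_5 + x_1 x_2^2 x_5 - x_1 x_2 x_3^4
  \end{displaymath}
  generate $I$ up to radical.
\end{example}

\section{Answer to Kimura's problem}
Let $\Delta$ be a simplicial complex on the set $X$ of variables of $R$, with
$\dim \Delta < |X| - 2$. Write $I_{\Delta}$ for its Stanley--Reisner ideal and
$\Delta^{\ast}$ for its Alexander dual. Take a face $F \in \Delta^{\ast}$ and a
new variable $x_0$, let $\cone_{x_0} F$ be the simplex on $F \cup \{ x_0 \}$, and
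put $R' = R[x_0]$ and $\Delta' = (\Delta^{\ast} \cup \cone_{x_0} F)^{\ast}$. The
ideal of a complex is generated by the monomials whose supports are complements
of faces of the dual. Hence
\begin{equation}
  \label{eq:cone}
  I_{\Delta'} = x_0 I_{\Delta} R' + (m), \qquad
  m = \prod_{x \in X \setminus F} x \in I_{\Delta}.
\end{equation}

Kimura \cite[Problem 2.1]{Kimura} asked how $\ara I_{\Delta'}$ is related to
$\ara I_{\Delta}$, and whether equality of arithmetical rank and projective
dimension passes from $\Delta$ to $\Delta'$. She proved
$\ara I_{\Delta'} \leq \ara I_{\Delta} + 1$ and settled the case
$\ara I_{\Delta} = 2$. We are not aware of an earlier answer in general. To give
one, we extend Lemma \ref{lem:key} using the following theorem.

\begin{theorem}[{Suslin \cite{Suslin}; see also \cite[Chapter III, \S 4]{Lam}}]
  \label{thm:suslin}
  If $q_1, \ldots, q_r$ generate the unit ideal of a commutative ring, then
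  $(q_1^{(r-1)!}, q_2, \ldots, q_r)$ is the first row of an invertible
  $r \times r$ matrix over that ring.
\end{theorem}

\begin{proposition}
  \label{prop:general}
  Let $r \geq 2$, and let $J$ be an ideal of a domain $A$ with $\ara J \leq r$.
  Then $\ara (uJ + (m)) \leq r$ for all $u \in A$ and all nonzero $m \in J$.
\end{proposition}
\begin{proof}
  Let $q_1, \ldots, q_r$ generate $J$ up to radical. They generate the unit ideal
  of $A[1/m]$. After replacing $q_1$ by a power, Theorem \ref{thm:suslin} gives
  an invertible matrix $M$ over $A[1/m]$ with first row $(q_1, \ldots, q_r)$.
  Clearing denominators in the second row of $M$ and the second column of
  $M^{-1}$, we obtain $v_i, w_i \in A$ and $\ell \geq 0$ with
  \begin{displaymath}
    \sum q_i w_i = 0, \qquad \sum v_i w_i = m^{\ell}.
  \end{displaymath}
  Put $q_i' = u q_i + m v_i$. Then $\sum w_i q_i' = m^{\ell + 1}$, and so
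  \begin{displaymath}
    \sqrt{(q_1', \ldots, q_r')} = \sqrt{(u q_1, \ldots, u q_r, m)}
    = \sqrt{uJ + (m)}. \qedhere
  \end{displaymath}
\end{proof}

\begin{corollary}
  We have $\ara I_{\Delta'} = \ara I_{\Delta}$. If
  $\ara I_{\Delta} = \pd_R R/I_{\Delta}$, then
  $\ara I_{\Delta'} = \pd_{R'} R'/I_{\Delta'}$.
\end{corollary}
\begin{proof}
  Since $\ara I_{\Delta} \geq \height I_{\Delta} \geq 2$, Proposition
  \ref{prop:general} and (\ref{eq:cone}) give
  $\ara I_{\Delta'} \leq \ara I_{\Delta}$. The substitution $x_0 = 1$ maps
  $I_{\Delta'}$ onto $I_{\Delta}$, which gives the reverse inequality. Finally,
  inverting $x_0$ turns $R'/I_{\Delta'}$ into $(R/I_{\Delta})[x_0, x_0^{-1}]$.
  Together with (\ref{eq:bounds}), this yields
  \begin{displaymath}
    \pd_R R/I_{\Delta} \leq \pd_{R'} R'/I_{\Delta'} \leq \ara I_{\Delta'}
    = \ara I_{\Delta},
  \end{displaymath}
  and the second assertion follows.
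\end{proof}

\begin{thebibliography}{99}

\bibitem{Barile}
M. Barile,
\textit{On the number of equations defining certain varieties},
Manuscripta Math. \textbf{91} (1996), 483--494.

\bibitem{BT}
M. Barile and N. Terai,
\textit{Arithmetical ranks of Stanley--Reisner ideals of simplicial complexes
with a cone},
Comm. Algebra \textbf{38} (2010), 3686--3698; arXiv:0809.2194.

\bibitem{BH95}
W. Bruns and J. Herzog,
\textit{On multigraded resolutions},
Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 245--257.

\bibitem{ER}
J. A. Eagon and V. Reiner,
\textit{Resolutions of Stanley--Reisner rings and Alexander duality},
J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{HHZ}
J. Herzog, T. Hibi and X. Zheng,
\textit{Dirac's theorem on chordal graphs and Alexander duality},
European J. Combin. \textbf{25} (2004), 949--960; arXiv:math/0307224.

\bibitem{Kimura}
K. Kimura,
\textit{Arithmetical rank of Cohen--Macaulay squarefree monomial ideals of
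height two},
J. Commut. Algebra \textbf{3} (2011), 31--46; arXiv:0912.1963.
(Statement numbers refer to the arXiv version.)

\bibitem{KTY}
K. Kimura, N. Terai and K. Yoshida,
\textit{Arithmetical rank of squarefree monomial ideals of small arithmetic
degree},
J. Algebraic Combin. \textbf{29} (2009), 389--404.

\bibitem{Lam}
T. Y. Lam,
\textit{Serre's problem on projective modules},
Springer Monographs in Mathematics, Springer, Berlin, 2006.

\bibitem{LSW}
D. Lu, J. Shan and Y. Wang,
\textit{Further results on monomial ideals of projective dimension one},
preprint (2026), arXiv:2606.14033.

\bibitem{Ly}
G. Lyubeznik,
\textit{On the local cohomology modules $H^i_{\mathfrak{a}}(R)$ for ideals
$\mathfrak{a}$ generated by monomials in an $R$-sequence},
in: Complete intersections (Acireale, 1983), Lecture Notes in Math.
\textbf{1092}, Springer, 1984, pp.\ 214--220.

\bibitem{Naeem}
M. Naeem,
\textit{Cohen--Macaulay monomial ideals of codimension $2$},
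Manuscripta Math. \textbf{127} (2008), 533--545; arXiv:0804.0475.

\bibitem{Suslin}
A. A. Suslin,
\textit{On stably free modules},
Math. USSR-Sb. \textbf{31} (1977), 479--491.

\bibitem{Yan}
Z. Yan,
\textit{An \'etale analog of the Goresky--MacPherson formula for subspace
arrangements},
J. Pure Appl. Algebra \textbf{146} (2000), 305--318.

\end{thebibliography}

\end{document}
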